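# A Cayley theorem for categories with images

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which factorization systems arise as the surjective and injective homomorphisms of a class of algebras. They are exactly the proper, well-powered and co-well-powered systems on locally small categories. No limits, colimits or generators are assumed. The algebras can always be taken to be semigroups if and only if the measurable cardinals form a set; for small categories no such hypothesis is needed. We also characterize the systems that come from finite algebras. For the IS-categories of Gould and Stokes, the representation can be chosen so that insertions become actual inclusions. As a corollary we prove their conjecture that every small left cancellative constellation with range is a constellation of partial functions, and we determine when a finite base set suffices.

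## 1. Introduction

Mac Lane [17] and Isbell [13] axiomatized the factorization of a homomorphism through its image. Inclusion systems [3, 6] and the IS-categories of Gould and Stokes [9] are strict versions of these axioms, in which the second factor plays the role of an inclusion. We ask whether the axioms are complete. Is every abstract category with images a category of algebras, with its abstract surjections and injections being the actual ones?

We work in Gödel–Bernays set theory with global choice, and compose morphisms from right to left.

A *factorization system* $(\mathcal C,\mathcal E,\mathcal M)$ is a category with two classes of morphisms, each containing the isomorphisms and closed under composition, such that every morphism factors as $me$ with $e\in\mathcal E$ and $m\in\mathcal M$, uniquely up to a unique isomorphism. It is *proper* if $\mathcal E$ consists of epimorphisms and $\mathcal M$ of monomorphisms. The *subobjects* of $A$ are the $\mathcal M$-morphisms into $A$, up to isomorphism. *Quotients* are defined dually.

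**Definition.** A factorization system is *tame* if it is proper, $\mathcal C$ is locally small, and every object has only a set of subobjects and a set of quotients.

A *representation* of the system in a class of algebras is a full and faithful functor $F$, from $\mathcal C$ to these algebras and their homomorphisms, such that
$$f\in\mathcal E\iff Ff\text{ is surjective},\qquad f\in\mathcal M\iff Ff\text{ is injective}.$$

Thus a representation identifies $\mathcal C$, up to equivalence, with a class of algebras that contains the image of every homomorphism between its members.

### Previous results

*Without images.* Isbell [14] and Freyd [8] characterized the categories that have a faithful functor to $\mathbf{Set}$. Hedrlín and Kučera proved that all such categories embed fully into graphs, and hence into semigroups, if the measurable cardinals form a set; see [19]. Kučera and Pultr [16] showed that this hypothesis is necessary.

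These theorems do not control which morphisms become surjective or injective, and in general such control is impossible. Tsalenko [22] found a concrete category with no embedding in $\mathbf{Set}$ that makes all monomorphisms injective. The theory of realizations and strong embeddings [15, 19] does control underlying maps, but it starts from a given forgetful functor.

*Small structures.* Makkai [18] characterized the endomorphism monoid of a single algebra together with its submonoids of surjective and of injective endomorphisms. In a small category all monomorphisms can be represented by injections; see [5] for a refined form.

Schein [20] represented semigroups with domain and range by partial functions, and this was extended to range categories in [4]. Hirsch, Jackson and Mikulás [11] showed that a finite representable semigroup with domain and range is representable on a finite set. Gould and Stokes [9, §10] observed that Schein's theorem carries over to inductive constellations with a suitable range. They conjectured a representation theorem for all small left cancellative constellations with range.

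### New results

For a functor $T:\mathbf{Set}\to\mathbf{Set}$, a *$T$-algebra* is a set $X$ with a map $TX\to X$. This includes algebras of any finitary or infinitary signature. Let $T_0X=X+X+\mathcal PX+\mathcal PX$, where $\mathcal P$ is the covariant power set functor. A *bi-unary algebra* is a set with two unary operations.

**Theorem A.** *For a factorization system the following are equivalent.*

1. *It is tame.*
2. *There is a faithful functor $U:\mathcal C\to\mathbf{Set}$ for which $\mathcal E$ and $\mathcal M$ are exactly the surjective and the injective morphisms, and for which the homomorphism theorems hold: a map $h:UA\to UB$ underlies a morphism whenever some $h\circ Ue$ with $e\in\mathcal E$, or some $Um\circ h$ with $m\in\mathcal M$, does.*
3. *It has a representation in $T$-algebras for some $T$.*
4. *It has a representation in $T_0$-algebras.*

**Theorem B.** *Every small proper factorization system has representations in bi-unary algebras and in semigroups. If the measurable cardinals form a set, the same holds for every tame system. If they form a proper class, some tame system has neither representation.*

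Call a tame system *finitely tame* if:

- it has at most countably many objects up to isomorphism;
- its hom-sets are finite, and each object has finitely many subobjects and quotients;
- there is a function $\deg:\operatorname{Ob}\mathcal C\to\mathbb N$ that is strictly raised by noninvertible $\mathcal M$-morphisms and strictly lowered by noninvertible $\mathcal E$-morphisms.

The last condition is the degree axiom for generalized Reedy categories [2].

**Theorem C.** *A factorization system has a representation in finite bi-unary algebras if and only if it is finitely tame.*

Every IS-category has an associated factorization system (Section 6).

**Theorem D.** *For an IS-category, the representations in Theorems A–C can be chosen injective on objects and such that $Ff$ is the inclusion of a subalgebra exactly when $f$ is an insertion.*

Write $\mathcal C_X$ for the constellation with range of all partial functions on a set $X$.

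**Corollary E.** *A small constellation with range $\mathcal Q$ embeds in some $\mathcal C_X$ if and only if it is left cancellative. If $\mathcal Q$ is finite and left cancellative, then $X$ can be taken finite if and only if there is a function $d:D(\mathcal Q)\to\mathbb N$ with*
$$e<f\ \Rightarrow\ d(e)<d(f),\qquad d(R(s))\le d(D(s))\quad(s\in\mathcal Q).$$

Tame systems include every locally presentable category with its epimorphisms and strong monomorphisms [1, Chapter 1]. They also include Hausdorff spaces with dense maps and closed embeddings. So, for example, commutative rings are equivalent to a class of algebras in which the ring epimorphisms, such as $\mathbb Z\to\mathbb Q$, are exactly the surjections, and the strong monomorphisms are exactly the injections.

Tameness is self-dual. Hence the opposite of any class of algebras with images is again equivalent to such a class, with surjections and injections exchanged.

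### Method

The main difficulty is to construct the underlying sets. In a small category one can adjoin missing preimages repeatedly, in the spirit of Schein's construction. In a large category, an object can be a quotient of a proper class of objects, and each of them may force new elements into its underlying set.

We prevent this by building a functor that is essentially free along $\mathcal M$ and is an injective object along $\mathcal E$. Such a functor extends to new objects without any change at the old ones (Sections 2 and 3). The tools are Baer's criterion and the small object argument, arranged as in a Reedy induction.

Section 4 recovers the morphisms from a single predicate, in the style of [15], in such a way that subobjects carry the induced predicate. Section 5 turns the predicate into operations by methods of the Prague school [10, 19].

## 2. An extension theorem

In this section $\mathcal C$ is tame and skeletal. A full subcategory is *closed* if it contains all subobjects and all quotients of its objects. A closed subcategory inherits the factorization system. By tameness, every set of objects generates a small closed subcategory in $\omega$ steps. The letters $\mathcal D\subseteq\mathcal D'$ denote small closed subcategories.

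Functors take values in pointed sets, with base point $0$. We write $fx$ for $(Ff)(x)$.

**Definition.** A functor $F$ is *supported* if it is equipped with subsets $F^\circ X\subseteq FX$ of *generic* elements, preserved by isomorphisms, such that for every object $A$:

- **(S1)** The nonzero elements of $FA$ are exactly the elements $mz$ with $m:X\to A$ in $\mathcal M$ and $z\in F^\circ X$.
- **(S2)** If $mz=m'z'$ for two such expressions, then $m=m'u$ and $z'=uz$ for some isomorphism $u$.

An *enlargement* of $F$ is a supported functor on the same category that contains $F$ as a subfunctor, and in which the generic elements of $F$ remain generic. The union of a chain of enlargements is an enlargement.

**Lemma 2.1.** *Let $F$ be supported and $n\in\mathcal M$. Then $Fn$ is injective. If $m\in\mathcal M$, $z$ is generic and $mz\in\operatorname{im}Fn$, then $m$ factors through $n$.*

*Proof.* By (S1), $Fn$ sends nonzero elements to nonzero elements. Suppose $nmz=nm'z'$ with $m,m'\in\mathcal M$ and $z,z'$ generic. By (S2), $nm=nm'u$ and $z'=uz$. Since $n$ is monic, $m=m'u$, and so $mz=m'z'$.

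For the second assertion, write $mz=nm'z'$ using (S1). Then $m=nm'u$ by (S2). ∎

An *$\mathcal E$-set* on $\mathcal D$ is a functor to pointed sets defined on the $\mathcal E$-morphisms of $\mathcal D$. A *map* of $\mathcal E$-sets is a natural transformation. Every functor on $\mathcal D$ restricts to an $\mathcal E$-set.

For $m:X\to A$ in $\mathcal M$ and a nonzero element $p$ over $X$, let $\langle m,p\rangle$ be the class of $(m,p)$ under the identifications $(mu,p)\sim(m,up)$, where $u$ is an isomorphism. Put $\langle m,0\rangle=0$.

**Lemma 2.2 (adjoining elements).** *Let $F$ be supported on $\mathcal D'$, let $P\subseteq P'$ be $\mathcal E$-sets, and let $\varphi:P\to F$ be a map. There is an enlargement $F'$ of $F$ with*
$$F'^\circ X=F^\circ X\sqcup(P'X\setminus PX)$$
*such that $\varphi$, extended by the identity on $P'\setminus P$, is a map $P'\to F'$. If $P=P'$ on $\mathcal D$, then $F'=F$ on $\mathcal D$.*

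*Proof.* Let $\widetilde PA$ consist of all $\langle m,p\rangle$ with $m:X\to A$ in $\mathcal M$ and $p\in PX$. For $f:A\to B$, factor $fm=m'e$ and put
$$f\langle m,p\rangle=\langle m',ep\rangle .$$
This is well defined by uniqueness of factorizations. It is functorial, since a factorization $gm'=m''e'$ gives the factorization $gfm=m''(e'e)$.

Define $\widetilde{P'}\supseteq\widetilde P$ in the same way. The rule $p\mapsto\langle1,p\rangle$ is a map of $\mathcal E$-sets $P'\to\widetilde{P'}$. The rule $\langle m,p\rangle\mapsto m\varphi(p)$ is a natural transformation $\widetilde P\to F$.

Let $F'$ be the pushout of $F\leftarrow\widetilde P\subseteq\widetilde{P'}$. Then
$$F'A=FA\sqcup\{\langle m,p\rangle: m:X\to A\text{ in }\mathcal M,\ p\in P'X\setminus PX\}.$$
Identify $p\in P'\setminus P$ with $\langle1,p\rangle$. Since $m\langle1,p\rangle=\langle m,p\rangle$ for $m\in\mathcal M$, conditions (S1) and (S2) hold. The last assertion holds because $\mathcal D$ is closed under subobjects. ∎

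**Lemma 2.3 (adjoining objects).** *Every supported functor $F$ on $\mathcal D$ is the restriction of a supported functor $L$ on $\mathcal D'$.*

*Proof.* Let $L$ be the left Kan extension. Thus $LA$ consists of $0$ and the pairs $(f,x)$, where $f:X\to A$, $X\in\mathcal D$ and $x\in FX$, modulo the equivalence generated by
$$(fg,x)\sim(f,gx),\qquad(f,0)\sim0 .$$
Since $\mathcal D$ is full, we may identify $L|_{\mathcal D}$ with $F$. Give $L$ the generic elements of $F$ and no others.

We define a normal form $\nu$. Put $\nu(0)=0$. Given $(f,x)$, factor $f=me$; the middle object lies in $\mathcal D$. If $ex=0$, put $\nu(f,x)=0$. Otherwise write $ex=nz$ with $n\in\mathcal M$ and $z$ generic, and put $\nu(f,x)=\langle mn,z\rangle$. By (S2) and uniqueness of factorizations, this does not depend on the choices.

To compare $(fg,x)$ with $(f,gx)$, factor $eg=m_1e_1$. Then $fg=(mm_1)e_1$ and $egx=m_1e_1x$. If $e_1x=0$, both normal forms are $0$. If $e_1x=nz$ with $n\in\mathcal M$ and $z$ generic, both are $\langle mm_1n,z\rangle$. So $\nu$ is well defined on $LA$.

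Every pair is equivalent to its normal form, and $\nu(m,z)=\langle m,z\rangle$ when $m\in\mathcal M$ and $z$ is generic. This gives (S1) and (S2). ∎

Call $F$ *flabby* if it is injective as an $\mathcal E$-set. That is, for all $\mathcal E$-sets $P\subseteq P'$, every map $P\to F$ extends to $P'$.

For an $\mathcal E$-set $P'$ on $\mathcal D'$, let $P'_{\mathcal D}$ agree with $P'$ on $\mathcal D$ and be $\{0\}$ elsewhere. No $\mathcal E$-morphism leaves $\mathcal D$. Hence $P'_{\mathcal D}$ is a sub-$\mathcal E$-set, and maps $P'_{\mathcal D}\to F$ are the same as maps $P'|_{\mathcal D}\to F|_{\mathcal D}$. Gluing such a map with a given map on $P$ shows:

> $(*)$ If $F|_{\mathcal D}$ is flabby and $P\subseteq P'$, then every map $P\to F$ extends to $P\cup P'_{\mathcal D}$.

**Proposition 2.4.** *Let $G$ be supported on $\mathcal D'$, with $G|_{\mathcal D}$ flabby. Then $G$ has a flabby enlargement $F$ with $F|_{\mathcal D}=G|_{\mathcal D}$.*

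*Suppose in addition that $\mathcal D'$ is finite, that it has just one object $A$ outside $\mathcal D$, and that all $\mathcal E$-endomorphisms of $A$ are invertible. If $G$ has finite values, then $F$ can be chosen with finite values.*

*Proof.* Call an inclusion $P\subseteq P'$ of $\mathcal E$-sets on $\mathcal D'$ a *test* if $P'$ is generated by one element and $P=P'$ on $\mathcal D$. Up to isomorphism the tests form a set. Let $\kappa$ be an infinite regular cardinal greater than the number of morphisms of $\mathcal D'$. Each test has fewer than $\kappa$ elements.

Build a chain of enlargements $(G_\xi)_{\xi\le\kappa}$, with $G_0=G$ and with unions at limits. To obtain $G_{\xi+1}$, consider all pairs consisting of a test $P\subseteq P'$ and a map $P\to G_\xi$, and apply Lemma 2.2 to their coproduct. Nothing changes on $\mathcal D$.

Put $F=G_\kappa$. Every map from the source of a test to $F$ lands in some $G_\xi$ with $\xi<\kappa$, and therefore extends along the test.

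Now let $P\subseteq P'$ be arbitrary, and let $\varphi:P\to F$ be a map. Extend $\varphi$ to $P\cup P'_{\mathcal D}$ by $(*)$. By Zorn's lemma, choose a maximal further extension, with domain $P''\subseteq P'$. Suppose $p\in P'\setminus P''$, and let $N$ be the sub-$\mathcal E$-set generated by $p$. Then $N\cap P''\subseteq N$ is a test. So the map extends to $P''\cup N$, a contradiction. Hence $F$ is flabby.

In the finite case there are finitely many tests up to isomorphism, so $G_1$ has finite values. Consider a test with $P\ne P'$. Its generator lies over $A$, and every nonzero element of $P'A$ generates $P'$. Hence $PA=\{0\}$. Every map $P\to G_1$ therefore lands in $G_0$, and so extends to a map $P'\to G_1$. The preceding paragraph now shows that $F=G_1$ is flabby. ∎

## 3. The underlying sets

**Theorem 3.1.** *Let $\mathcal C$ be tame, with skeleton $\mathcal C_0$. There is a supported functor $U$ from $\mathcal C$ to pointed sets with the following properties.*

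- **(a)** *Every $UA$ has a generic element.*
- **(b)** *$Ue$ is surjective for $e\in\mathcal E$, and $Um$ is injective for $m\in\mathcal M$.*
- **(c)** *Let $f$ and $m\in\mathcal M$ have the same codomain. If $\operatorname{im}Uf\subseteq\operatorname{im}Um$, then $f=mg$ for some $g$. If the images are equal, then $g\in\mathcal E$.*
- **(d)** *$U$ is faithful.*
- **(e)** *The sets $UB$, for $B\in\mathcal C_0$, carry strict well-orders $<_B$ of pairwise different order types.*

*If $\mathcal C$ is finitely tame, all the sets $UA$ can be taken finite.*

*Proof.* All these properties are preserved by composing with an equivalence $\mathcal C\to\mathcal C_0$ that is the identity on $\mathcal C_0$. So assume $\mathcal C=\mathcal C_0$.

*Construction.* Let $\mathcal D_\alpha$ be the closed subcategory generated by the objects of set-theoretic rank less than $\alpha$. These form a continuous chain of small categories, with $\mathcal D_0$ empty and with union $\mathcal C$.

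For each object $B$, define an $\mathcal E$-set $J_B$, with base point $\varnothing$, by
$$J_BX=\mathcal P(\mathcal E(X,B)),\qquad eS=\{s\in\mathcal E(Y,B):se\in S\}\quad(e:X\to Y).$$
It is zero on every closed subcategory that does not contain $B$.

We recursively construct flabby supported functors $F_\alpha$ on $\mathcal D_\alpha$, each restricting to the earlier ones. Given $F_\alpha$, choose an infinite cardinal $\lambda_\alpha\ge|\operatorname{Ob}\mathcal D_{\alpha+1}|$, and proceed in three steps.

1. Extend $F_\alpha$ to $\mathcal D_{\alpha+1}$ by Lemma 2.3.
2. For each $B\in\mathcal D_{\alpha+1}\setminus\mathcal D_\alpha$, adjoin $\lambda_\alpha$ copies of $J_B|_{\mathcal D_{\alpha+1}}$, using Lemma 2.2 with $P=0$.
3. Apply Proposition 2.4.

None of these steps changes the functor on $\mathcal D_\alpha$.

At a limit ordinal $\beta$, let $F_\beta$ be the union of the earlier functors. It is supported. To see that it is flabby, let $P\subseteq P'$. By $(*)$, a map $P\to F_\beta$ can be extended successively to $P\cup P'_{\mathcal D_\alpha}$ for all $\alpha<\beta$, taking unions at limits.

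Let $U$ be the union of all the $F_\alpha$. Each $UA$ is a set, because it is fixed at the first stage containing $A$.

*Property (a).* This follows from step 2, since $\{1_B\}$ is a nonzero element of $J_BB$.

*Property (b).* Injectivity is Lemma 2.1. Let $e:A\to B$ be in $\mathcal E$, let $y\in UB$, and work in a stage containing $A$. Let $P'$ be $\mathcal E(A,-)$ with a base point added, and let $P$ be the sub-$\mathcal E$-set generated by $e$. Since $e$ is epic, $se\mapsto sy$ is a well-defined map $P\to U$. Extend it to a map $\varphi$ on $P'$. Then $e\varphi(1_A)=y$.

*Property (c).* Factor $f=m'e$. By (a) and (b), $\operatorname{im}Uf=\operatorname{im}Um'$ contains $m'z$ for some generic $z$. By Lemma 2.1, $m'=mk$ for some $k$. Take $g=ke$. If the images are equal, then $m$ also factors through $m'$. As both are monic, $k$ is invertible, so $g\in\mathcal E$.

*Property (d).* Let $f,f'$ be parallel with $Uf=Uf'$. By (b) and (c), we have $f=me$ and $f'=me'$, where $m\in\mathcal M$, the morphisms $e,e':A\to B$ lie in $\mathcal E$, and $Ue=Ue'$.

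At the stage where $B$ appears, step 2 gives a map $j:J_B\to U$ that is injective on $J_BB$. By flabbiness, $j$ extends to a stage containing $A$. Put $x=j(\{e\})\in UA$. Since $e$ is epic,
$$j(\{1_B\})=ex=e'x=j(\{s\in\mathcal E(B,B):se'=e\}).$$
Hence $1_Be'=e$, and $f=f'$.

*Property (e).* Well-order the objects so that each $\mathcal D_\alpha$ is an initial segment. By step 2, $UB$ is infinite and $B$ has at most $|UB|$ predecessors. There are $|UB|^+$ order types of well-orders on $UB$, so an unused one is always available.

*The finite case.* By induction on degree, each object generates a finite closed subcategory. Run through an enumeration of the objects. For each one, list the members of its closure that are not yet listed, in order of increasing degree. The initial segments of the resulting list form a chain of finite closed subcategories $\mathcal D_n$, each obtained from the previous one by adding one object.

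The degree condition makes all $\mathcal E$-endomorphisms invertible. Carry out the construction along this chain, using the finite case of Proposition 2.4. Take $\lambda_n$ to be a positive integer greater than $|F_nB|$ for all $B\in\mathcal D_n$. All three steps preserve finiteness. The proofs of (a)–(d) are unchanged, and (e) holds because the sets $UB$ have different sizes. ∎

From now on we forget the base points and regard each $UA$ as a nonempty set.

## 4. Recovering the morphisms

For a set $X$, let $\Phi X$ be the complete Boolean algebra of all families of subsets of $X$. For $h:X\to X'$ and $x\in X$, put
$$\Phi h(a)=\{Z\subseteq X':h^{-1}Z\in a\},\qquad\eta(x)=\{Z\subseteq X:x\in Z\}.$$
Then $\Phi$ is a covariant functor. Every atom of $\Phi X$ is an intersection of elements $\eta(x)$ and complements of such elements. Hence $\Phi h$ is the unique complete Boolean homomorphism with $\Phi h\circ\eta=\eta\circ h$.

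For nonempty $Y\subseteq X$ and for $x,y\in X$, put
$$[Y]=\bigcup_{y\in Y}\eta(y),\qquad[x,y]=\eta(x)\setminus\eta(y).$$
Then $\Phi h[Y]=[hY]$ and $\Phi h[x,y]=[hx,hy]$.

The elements $[Y]$, the elements $[x,y]$ with $x\ne y$, and the element $\varnothing=[x,x]$ are pairwise distinct. Indeed, $[Y]$ contains $X$, and its singleton members determine $Y$. For $x\neq y$, the family $[x,y]$ has least member $\{x\}$ and greatest member $X\setminus\{y\}$.

Let $\mathcal H$ be the category of pairs $(X,I)$, where $X$ is a nonempty set and $I\subseteq\Phi^2X$. A morphism $(X,I)\to(X',I')$ is a map $h:X\to X'$ with $\Phi^2h(I)\subseteq I'$. It is an *embedding* if $h$ is injective and $I=(\Phi^2h)^{-1}I'$.

**Theorem 4.1.** *Let $U$ be as in Theorem 3.1. There are sets $I_A\subseteq\Phi^2UA$ such that $A\mapsto(UA,I_A)$, $f\mapsto Uf$, is a full and faithful functor $\mathcal C\to\mathcal H$ that sends $\mathcal M$-morphisms to embeddings.*

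*Proof.* Call a subset $v\subseteq\Phi UA$ *admissible* if the following holds. For every morphism $f:A'\to A$ with $[\operatorname{im}Uf]\in v$, there is $e:A'\to B'$ in $\mathcal E$, with $B'\in\mathcal C_0$, such that
$$[fx,fy]\in v\iff ex<_{B'}ey\qquad(x,y\in UA').\tag{1}$$

Let $K_A$ be the set of admissible subsets. An element of $\Phi^2UA$ is a set of subsets of $\Phi UA$, so we may define
$$I_A=\{a\in\Phi^2UA:a\cap K_A=\varnothing\}.$$

For a map $h:UA\to UB$ and $w\subseteq\Phi UB$, write $h^*w=(\Phi h)^{-1}w$. Then $\Phi^2h(a)=\{w:h^*w\in a\}$. So $\Phi^2h(a)\in I_B$ if and only if $a\cap h^*K_B=\varnothing$. In particular, $h$ is a morphism of $\mathcal H$ if and only if $h^*K_B\subseteq K_A$. It therefore suffices to prove:

- **(i)** $h^*K_B\subseteq K_A$ if and only if $h=Ug$ for some $g:A\to B$.
- **(ii)** $(Um)^*K_B=K_A$ for every $m:A\to B$ in $\mathcal M$.

*Proof of (i).* Let $h=Ug$ and $w\in K_B$. The admissibility condition for $h^*w$ at $f$ is the condition for $w$ at $gf$. So $h^*w\in K_A$.

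Conversely, suppose $h^*K_B\subseteq K_A$, and let $Y=\operatorname{im}h$.

Assume first that $Y$ is not of the form $\operatorname{im}Uf$ for any morphism $f$ into $B$. Then $w=\{[Y],\varnothing\}$ is vacuously admissible. The admissible set $h^*w$ contains $[UA]$ and every $[x,x]$. Applying (1) to $f=1_A$ gives $ex<_{B'}ex$, which is impossible.

Hence $Y=\operatorname{im}Um$ for some $m:B'\to B$ in $\mathcal M$ with $B'\in\mathcal C_0$. Write $h=Um\circ k$, where $k:UA\to UB'$ is surjective. Put
$$w=\{[Y]\}\cup\{[mx,my]:x<_{B'}y\}.$$
This set is admissible. Indeed, if $[\operatorname{im}Uf]\in w$, then $\operatorname{im}Uf=Y$. By Theorem 3.1(c), $f=me$ with $e\in\mathcal E$, and this $e$ satisfies (1).

So $h^*w$ is admissible, and it contains $[UA]$. Applying (1) to $1_A$ gives $e:A\to B''$ in $\mathcal E$, with $B''\in\mathcal C_0$, such that
$$kx<_{B'}ky\iff ex<_{B''}ey\qquad(x,y\in UA).$$
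Both orders are linear, and both $k$ and $Ue$ are surjective. Thus $kx\mapsto ex$ is a well-defined order isomorphism $UB'\to UB''$. By Theorem 3.1(e), $B'=B''$. A well-order has no nontrivial automorphism, so $k=Ue$ and $h=U(me)$.

*Proof of (ii).* One inclusion follows from (i). For the other, let $v\in K_A$, and let $w$ be its image under $\Phi Um$. The map $Um$ is a split injection, so $\Phi Um$ is injective and $(Um)^*w=v$. It remains to show that $w$ is admissible.

Let $f:A'\to B$ satisfy $[\operatorname{im}Uf]\in w$. Then $[\operatorname{im}Uf]$ lies in the image of $\Phi Um$. So membership of a set $Z$ in $[\operatorname{im}Uf]$ depends only on $(Um)^{-1}Z$. The empty set is not a member, and hence neither is $UB\setminus\operatorname{im}Um$. This means that $\operatorname{im}Uf\subseteq\operatorname{im}Um$.

By Theorem 3.1(c), $f=mg$ for some $g$. Since $\Phi Um$ is injective, $[\operatorname{im}Ug]\in v$, and $[fx,fy]\in w$ if and only if $[gx,gy]\in v$. The condition for $v$ at $g$ now gives the condition for $w$ at $f$. ∎

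## 5. Passing to algebras

We use two published results.

- **Vopěnka–Pultr–Hedrlín [23].** Every set carries a *rigid* binary relation, that is, one preserved by no self-map other than the identity.
- **Sichler [21].** There are a full and faithful functor $\Psi$ from bi-unary algebras to semigroups and a functor $H:\mathbf{Set}\to\mathbf{Set}$ such that $\Psi$ acts as $H$ on underlying sets and maps.

We also need a standard observation.

**Lemma 5.1.** *A functor $H$ from nonempty sets to sets preserves surjections and injections, and is naturally isomorphic to a functor that preserves inclusion maps. If $H$ is faithful and preserves inclusion maps, then $Hh$ is an inclusion only when $h$ is.*

*Proof.* Surjections and injections between nonempty sets split, so $H$ preserves them.

Call pairs $(X,t)$ and $(Y,t')$, with $t\in HX$ and $t'\in HY$, equivalent if $t$ and $t'$ have the same image in $H(X\cup Y)$. This is an equivalence relation, because $H$ preserves injections. Rename each $t\in HX$ by a chosen representative of the class of $(X,t)$. The resulting functor preserves inclusions.

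Finally, let $h:X\to Y$ with $Hh$ an inclusion. Let $i$ and $j$ be the inclusions of $X$ and $Y$ in $X\cup Y$. Then $H(jh)$ and $Hi$ are both the inclusion of $HX$ in $H(X\cup Y)$. By faithfulness, $jh=i$. ∎

**Proposition 5.2.** *There is a full and faithful functor $\Gamma$ in each of the following cases:*

1. *from the pairs in $\mathcal H$ with $X$ finite to finite bi-unary algebras;*
2. *from any small full subcategory of $\mathcal H$ to bi-unary algebras;*
3. *from $\mathcal H$ to bi-unary algebras, if the measurable cardinals form a set;*
4. *from $\mathcal H$ to $T_0$-algebras.*

*In each case the algebras are nonempty, surjective morphisms go to surjections, and embeddings go to injections. Moreover, an embedding that is an inclusion goes to an inclusion, and if $\Gamma h$ is an inclusion then so is $h$.*

*Proof.* **Step 1: a many-sorted algebra.** Fix a set $\Lambda$ with at least two elements, to be specified below, and a rigid relation $\rho\subseteq\Lambda^2$. For $(X,I)\in\mathcal H$, put
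$$\Omega_1=\Phi X,\qquad\Omega_2=\Phi^2X,\qquad\Omega_2/I=(\Omega_2\setminus I)\sqcup\{*\}.$$
Form the algebra with sorts
$$X,\quad\Omega_i,\quad\Omega_i^\Lambda,\quad\Omega_i^\Lambda\times\Lambda\quad(i=1,2),\quad\Lambda,\quad\rho,\quad\{*\},\quad\Omega_2/I$$
and with the following unary operations:

- the maps $\eta:X\to\Omega_1$ and $\eta:\Omega_1\to\Omega_2$;
- complement $\Omega_i\to\Omega_i$ and union $\Omega_i^\Lambda\to\Omega_i$;
- the two projections from $\Omega_i^\Lambda\times\Lambda$, and evaluation $\Omega_i^\Lambda\times\Lambda\to\Omega_i$;
- the two projections $\rho\to\Lambda$;
- the inclusion $\{*\}\to\Omega_2/I$, and the map $\Omega_2\to\Omega_2/I$ that sends $I$ to $*$ and fixes the other elements.

Every morphism $h$ of $\mathcal H$ induces a homomorphism of these algebras, functorially.

Each sort other than $\Omega_2/I$ is a functor of $X$. By Lemma 5.1 these functors preserve surjections and injections, and we may rename their elements so that they preserve inclusions. We leave the sort $X$ unchanged. The induced map $\Omega_2/I\to\Omega_2'/I'$ is surjective when $h$ is surjective. It is injective when $h$ is an embedding, and it is an inclusion when that embedding is an inclusion.

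Now let $g$ be an arbitrary homomorphism between two such algebras, and let $h$ be its component on $X$. By rigidity, $g$ is the identity on $\Lambda$ and on $\rho$. The projections and evaluation then force $g$ to act coordinatewise on $\Omega_i^\Lambda$ and on $\Omega_i^\Lambda\times\Lambda$. So its components $g_i$ on $\Omega_i$ are Boolean homomorphisms that preserve $\Lambda$-indexed unions.

Suppose that $g_1$ and $g_2$ preserve *all* unions. The operations $\eta$ then give $g_1=\Phi h$ and $g_2=\Phi^2h$. The last two operations give $\Phi^2h(I)\subseteq I'$ and determine $g$ on $\Omega_2/I$. Thus $h$ is a morphism of $\mathcal H$ and induces $g$.

**Step 2: one sort and two operations.** Let $W$ be the tagged disjoint union of the sorts and two new elements $0,1$. Let $f_0,\dots,f_{N-1}$ list the following self-maps of $W$: first the identity, then the constant maps with values $0$ and $1$, the characteristic function of each sort, and each operation above extended by the value $0$. The maps $W\to W'$ that commute with all the $f_j$ are exactly the many-sorted homomorphisms, extended by the identity on $\{0,1\}$.

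Put $\Gamma(X,I)=W\times\mathbb Z/N$, with operations
$$\mathsf a(w,j)=(w,j+1),\qquad\mathsf b(w,j)=(f_jw,0).$$
The image of $\mathsf b$ is $W\times\{0\}$, so a homomorphism sends $(w,0)$ to $(gw,0)$ for some map $g$. Commuting with $\mathsf a$, it sends $(w,j)$ to $(gw,j)$. Such a map commutes with $\mathsf b$ exactly when $g$ commutes with every $f_j$.

So the homomorphisms of these bi-unary algebras correspond exactly to the many-sorted homomorphisms. The functor $\Gamma$ is faithful and has the stated properties for surjections, embeddings and inclusions. It is full once we know that the $g_i$ preserve all unions.

**Step 3: preservation of all unions.** Each $\Omega_i$ is a power set algebra. Let $\gamma:\mathcal PS\to\mathcal PS'$ be a Boolean homomorphism that preserves $\Lambda$-indexed unions. For each $s'\in S'$, the set $\{a:s'\in\gamma(a)\}$ is an ultrafilter on $S$, closed under $\Lambda$-indexed intersections. If all these ultrafilters are principal, then $\gamma$ is an inverse image map and preserves all unions.

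In case 1, take $\Lambda=\{0,1\}$. The sets $S$ are finite, so the ultrafilters are principal, and $\Gamma(X,I)$ is finite.

In case 2, take $\Lambda$ at least as large as all the sets $S$ that occur. The ultrafilters are then closed under all intersections, and so are principal.

In case 3, take $\Lambda$ infinite and at least as large as every measurable cardinal. If one of the ultrafilters were nonprincipal, its completeness would be a measurable cardinal greater than $|\Lambda|$; see [12, Chapter 10].

In case 4, take $\Lambda=\{0,1\}$ and add two operations on subsets $Z\subseteq\Gamma(X,I)$:
$$\sigma_i(Z)=\Bigl(\,\bigcup\{a\in\Omega_i:(a,0)\in Z\},\ 0\Bigr)\qquad(i=1,2).$$
A bi-unary homomorphism preserves the sort and the second coordinate of each element. So it commutes with $\sigma_i$ exactly when $g_i$ preserves all unions. ∎

### Proofs of Theorems A, B and C

*Existence of representations.* Let $\mathcal C$ be tame. Compose the functor of Theorem 4.1 with the appropriate $\Gamma$. For Theorem C, use the finite case of Theorem 3.1. For semigroups, compose further with Sichler's functor $\Psi$ and use Lemma 5.1.

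In each case we obtain a full and faithful functor $F$ that sends $\mathcal E$ to surjections and $\mathcal M$ to injections. Suppose $Ff$ is surjective, and factor $f=me$. Then $Fm$ is a bijective homomorphism, hence an isomorphism. Since $F$ is full and faithful, $m$ is invertible, and $f\in\mathcal E$. Similarly, if $Ff$ is injective, then $e$ is invertible and $f\in\mathcal M$. So $F$ is a representation.

This proves (1)⇒(4) in Theorem A, and the existence assertions in Theorems B and C.

*The rest of Theorem A.* The implication (4)⇒(3) is trivial.

For (3)⇒(2), take underlying sets. Suppose $he$ is a homomorphism of $T$-algebras and $e$ is a surjective homomorphism. Then $h$ is a homomorphism, because $Te$ is surjective and can be cancelled. Likewise, if $mh$ is a homomorphism and $m$ is an injective homomorphism, then $h$ is a homomorphism. Fullness now gives (2).

For (2)⇒(1), faithfulness gives local smallness and properness. By the homomorphism theorems, a subobject of $A$ is determined by its image in $UA$, and a quotient of $A$ is determined by its kernel on $UA$.

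*Necessity in Theorem C.* There are only countably many finite bi-unary algebras up to isomorphism. Hom-sets are finite, and by the preceding argument so are the sets of subobjects and quotients. Finally, $\deg A=|FA|$ is a degree function.

*The last assertion of Theorem B.* The category $\mathbf{Set}^{\mathrm{op}}$, with its epimorphisms and monomorphisms, is tame. The obstruction to embedding it is due to Kučera and Pultr [16]; we include the short argument.

Let $F$ be a full and faithful functor from $\mathbf{Set}^{\mathrm{op}}$ to algebras of a finitary signature. Suppose $\kappa>|F1|$ is measurable, and fix a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. Each point $x:1\to\kappa$ gives a homomorphism $Fx:F\kappa\to F1$. For $a\in F\kappa$, let $\varphi(a)$ be the value that $(Fx)(a)$ takes for almost all $x$. Then $\varphi$ is a homomorphism, so $\varphi=Fx_0$ for some point $x_0$.

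Let $\chi:\kappa\to2$ be the characteristic function of $\{x_0\}$, and let $c_0,c_1:1\to2$ be the two points. Since $\chi x=c_0$ for almost all $x$,
$$Fc_0=\varphi\circ F\chi=Fx_0\circ F\chi=Fc_1 .$$
This contradicts faithfulness. ∎

**Remark 5.3.** Concreteness cannot replace the smallness of quotients, even if one asks only for underlying sets. Take an object $A$, an object $B_\kappa$ for each infinite cardinal $\kappa$, and $\kappa$ arrows $A\to B_\kappa$, with no other nonidentity arrows. Let $\mathcal E$ contain all arrows and $\mathcal M$ only the identities.

This system is proper and well-powered, and $\mathcal C(A,-)$ is faithful. But a faithful functor $U$ sending $\mathcal E$ to surjections would give $\kappa\le|UA|^{|UA|}$ for every $\kappa$. The dual example applies to subobjects.

## 6. IS-categories and constellations

An *IS-category* [9] has subcategories $\mathcal S$ of *surjections* and $\mathcal I$ of *insertions*, both containing all identities. The subcategory $\mathcal I$ is a partial order $\le$ on the objects, and every morphism is uniquely of the form $is$ with $s\in\mathcal S$ and $i\in\mathcal I$. The IS-category is *regular* if its surjections are epic. Insertions are always monic, and isomorphisms always lie in $\mathcal S$ [9, Propositions 7.9 and 8.4].

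Put $\mathcal E=\mathcal S$ and $\mathcal M=\{iu:i\in\mathcal I,\ u\text{ invertible}\}$. We check that $\mathcal M$ is closed under composition. Let $u$ be invertible and $i\in\mathcal I$, and factor $ui=i's$ and $u^{-1}i'=i''s'$. Then $i=i''s's$, so $i''=i$ and $s's=1$. Next, $i'=uis'=i'ss'$, so $ss'=1$. Thus $s$ is invertible and $ui\in\mathcal M$, as required.

It follows from unique factorization that $(\mathcal E,\mathcal M)$ is a factorization system. It is proper exactly when the IS-category is regular. The subobjects of $A$ correspond to the objects $X\le A$.

**Proof of Theorem D.** Let $U$ be given by Theorem 3.1. By (S1), every nonzero element of $UA$ has the form $iz$, where $i:X\to A$ is an insertion and $z\in U^\circ X$. This expression is unique. Indeed, (S2) gives $i=i'u$ with $u\in\mathcal S$, which forces $u=1$.

Rename $iz$ as $(X,z)$, and use the same base point $0$ for all objects. Then
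$$UA=\{0\}\sqcup\{(X,z):X\le A,\ z\in U^\circ X\}.$$
Now $U$ sends insertions to inclusions. Since every $U^\circ A$ is nonempty,
$$UA\subseteq UB\iff A\le B.\tag{2}$$
If $Uf$ is an inclusion, then (2) and faithfulness show that $f$ is an insertion.

By Theorem 4.1 and Proposition 5.2, $\Gamma Uf$ is an inclusion exactly when $f$ is an insertion. The set functor underlying $\Psi$ is faithful, because every map is a homomorphism of bi-unary algebras whose operations are identities. By Lemma 5.1, we may therefore assume that $\Psi$ preserves and reflects inclusions of nonempty algebras.

So in every case $Ff$ is an inclusion exactly when $f$ is an insertion. By fullness, $FA$ is a subalgebra of $FB$ exactly when $A\le B$. In particular, $F$ is injective on objects. ∎

We recall what we need about a constellation with range $\mathcal Q$ from [9, §§2–3, Corollary 7.8, Theorem 9.5].

- Products are written from left to right, and $s\cdot t$ is defined exactly when $R(s)\le D(t)$.
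- $\mathcal Q$ is *left cancellative* if $s\cdot t=s\cdot t'$ implies $R(s)\cdot t=R(s)\cdot t'$.
- The *canonical extension* $C(\mathcal Q)$ has objects $D(\mathcal Q)$ and morphisms $(s,e):D(s)\to e$ for $R(s)\le e$. The composite of $(s,e)$ followed by $(t,f)$ is $(s\cdot t,f)$.
- $C(\mathcal Q)$ is an IS-category, with surjections $(s,R(s))$ and insertions $(e,f)$ for $e\le f$. It is regular if $\mathcal Q$ is left cancellative.
- In $\mathcal C_X$, the product $s\cdot t$ is defined when $\operatorname{im}s\subseteq\operatorname{dom}t$. The elements $D(s)$ and $R(s)$ are the identity maps on $\operatorname{dom}s$ and $\operatorname{im}s$.

An *embedding* is an injective map preserving $D$, $R$ and all defined products. The embedding we construct also reflects definedness of products.

**Proof of Corollary E.** The constellation $\mathcal C_X$ is left cancellative, and hence so is every constellation with range that embeds in it.

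Conversely, let $\mathcal Q$ be small and left cancellative. Then $C(\mathcal Q)$ is tame. Take $U$ as in the proof of Theorem D, and put $X=\bigcup_eUe$. Let $\theta(s)$ be $U(s,R(s))$, regarded as a partial function on $X$.

The domain of $\theta(s)$ is $UD(s)$ and its image is $UR(s)$. So $\theta$ preserves $D$ and $R$. It is injective by (2) and faithfulness. By (2), $\theta(s)\cdot\theta(t)$ is defined exactly when $s\cdot t$ is.

Since insertions go to inclusions, $U(s,e)$ has the same graph as $\theta(s)$ for every $e\ge R(s)$. Applying $U$ to the composite of $(s,D(t))$ and $(t,R(t))$ therefore gives $\theta(s\cdot t)=\theta(s)\cdot\theta(t)$. So $\theta$ is an embedding.

Now let $\mathcal Q$ be finite. Given an embedding $\theta$ with $X$ finite, $d(e)=|\operatorname{dom}\theta(e)|$ has the required properties.

Conversely, suppose $d$ is given. It is invariant under isomorphism, because isomorphisms are surjections. Form a directed graph on the objects of $C(\mathcal Q)$, with an edge from $A$ to $B$ whenever there is a noninvertible $\mathcal M$-morphism $B\to A$ or a noninvertible surjection $A\to B$. The function $d$ does not increase along edges, and it strictly decreases along edges of the first kind.

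A cycle would therefore give noninvertible surjections $s_1,\dots,s_n$ whose composite $t=s_n\cdots s_1$ is an endomorphism. Since $t$ is epic and lies in a finite monoid, some positive power of $t$ is the identity. Then $s_1$ is both epic and split monic, hence invertible. This is a contradiction.

So the graph is acyclic, and the length of a longest path starting at an object is a degree function. Thus $C(\mathcal Q)$ is finitely tame. By Theorem 3.1, the sets $Ue$, and hence $X$, can be taken finite. ∎

The function $d$ exists exactly when the inequalities imposed on it contain no cycle with a strict step. So representability on a finite set is decidable in polynomial time from the tables of $\mathcal Q$.

The condition can fail. The identity on $\mathbb N$, the identity on $\mathbb N\setminus\{0\}$, and the partial map $n\mapsto n-1$ form a three-element constellation with range that has no representation on a finite set. This contrasts with semigroups with domain and range [11].

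**Remark 6.1.** The other two questions in [9, §10] ask whether every I-category is an IS-category, and whether every I-category is a canonical extension $C(\mathcal Q)$. With the insertions prescribed, both answers are negative.

Take three objects, with nonidentity arrows $a,b:A\to B$, $i:B\to C$ and $ia=ib$. Let the insertions be $i$ and the identities. The insertions form a partial order, and if $j$ and $js$ are insertions then so is $s$. So this is an I-category. But $i$ is not monic, whereas insertions are monic in every IS-category and in every $C(\mathcal Q)$.
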